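# A short proof of Gu's theorems on magnitude homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu computed the magnitude homology of cycles, proving conjectures of Hepworth and Willerton. We give a short proof, for both parities together, that uses one explicit contraction and the long exact homology sequence. The same lemma gives short proofs of Gu's other main results: trees, pawful graphs and the icosahedral graph are diagonal.

## 1. Introduction

Let $G$ be a finite connected graph with vertex set $V$ and distance $d$. A *tuple* of degree $k\ge0$ is a sequence $(x_0,\dots,x_k)$ of vertices with $x_i\ne x_{i+1}$. Its *length* is $\sum_i d(x_i,x_{i+1})$.

The group $\mathrm{MC}_{k,l}(G)$ is free abelian on the tuples of degree $k$ and length $l$. Its differential is $\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if this preserves the length, and is zero otherwise. The homology $\mathrm{MH}_{k,l}(G)$ is the *magnitude homology* of $G$ [HW]. It vanishes for $k>l$, since there are no such tuples. If it also vanishes for $k<l$, then $G$ is *diagonal*.

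**Theorem A** ([Gu, Theorems 4.6 and 4.8]). *Let $n\ge3$ and $m=\lfloor n/2\rfloor$. All groups $\mathrm{MH}_{k,l}(C_n)$ are free abelian, and their ranks $T(k,l)$ are given by*

$$
\sum_{k,l}T(k,l)\,t^kq^l=
\begin{cases}
\dfrac{n(1+tq)}{1-tq-2t^2q^{m+1}}& \text{if } n=2m+1,\\[3mm]
\dfrac{n(1+tq)}{(1-tq)(1-t^2q^m)}& \text{if } n=2m.
\end{cases}
$$

Gu states this for $n\geq5$ in the form of recurrences, which we read off at the end of Section 3.

A graph is *pawful* if it has diameter at most $2$ and any vertices $x,y,z$ with $d(x,y)=1$ and $d(x,z)=d(y,z)=2$ have a common neighbour.

**Theorem B** ([Gu, Proposition 4.1, Theorems 4.4 and 4.5]; for trees, first [HW]). *Trees, pawful graphs and the icosahedral graph are diagonal.*

We regard Theorem A as the main theorem of [Gu]. Together, Theorems A and B comprise all four results announced in its abstract.

### Earlier proofs

- Gu uses algebraic Morse theory. Each family needs its own matching and proofs that the matching is valid and acyclic. Even cycles need a long case analysis, with an extra argument for $C_6$. The icosahedron needs twelve matching rules.
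- Asao and Wakatsuki [AW] reprove Theorem A from the description of magnitude homology as Tor over the distance algebra [AI]. For odd cycles they construct minimal projective resolutions for geodetic spaces and count the generators. For even cycles they construct a separate resolution.
- Koizumi [K] recovers the even case from a computation for tope graphs of hyperplane arrangements, which uses the Edelman–Walker theorem and Alexander duality.
- Tajima and Yoshinaga [TY] treat pawful graphs by discrete Morse theory.
- The simplest earlier proof of Theorem B that I know is due to Misawa, Nishimura, Saito and Tanaka [MNST]. They choose at each vertex a family of subsets of its neighbourhood, subject to a recursive condition called reducivity. They then identify successive quotient complexes up to chain homotopy. Their criterion covers many more graphs, but it proves diagonality and so does not apply to $C_n$ for $n\ge5$.

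### What is new

The contribution is the proof. We cover complements of vertex sets by *shadows* and apply the ordinary Mayer–Vietoris sequence of two subcomplexes. No result about magnitude homology is assumed. In particular, we do not use the Mayer–Vietoris theorem for graph decompositions in [HW].

For a cycle, only two sets matter: a point and an arc of $m$ vertices. Their complements give two linear equations, and Theorem A is the solution. There is no matching to verify, no resolution to construct, no enumeration of generators and no exceptional case. Unlike the proofs in [Gu] and [AW], ours does not list an explicit basis.

For Theorem B the gain over [MNST] is more modest. We use intersections of shadows where they use differences. As a result, the induction involves only points and single shadows, and no families of subsets need to be chosen.

The ingredients have precedents. The complexes in Section 2 are bar complexes of modules over the algebra of [AI], and Lemma 1(b) is dimension shifting. For odd cycles, our two equations reflect the syzygies in [AW]. Complexes with a restricted second vertex, and induction on length using them, appear in [MNST]. For adjacent vertices, Lemma 1(a) and (b) together give a special case of their reduction.

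## 2. Three rules

The *shadow* of $y$ seen from $x$ is the set of vertices behind $y$:

$$B(x,y)=\{z\in V: d(x,z)=d(x,y)+d(y,z)\}.$$

Call $U\subseteq V$ *$x$-closed* if $B(x,u)\subseteq U$ for all $u\in U$. The set $V\setminus\{x\}$ is $x$-closed, and so are unions and intersections of $x$-closed sets. We have

$$
u\in B(x,y)\text{ and }v\in B(x,u)\iff v\in B(x,y)\text{ and }v\in B(y,u), \tag{1}
$$

because, by the triangle inequality, each side says that $d(x,v)=d(x,y)+d(y,u)+d(u,v)$. Read from left to right, (1) shows that $B(x,y)$ is $x$-closed. Read from right to left, it shows that $V\setminus B(x,y)$ is $y$-closed.

Fix a *root* $x\in V$ and a set $S\subseteq V$. Let $K_{k,l}(x,S)$ be free abelian on the tuples $(x_0,\dots,x_k)$ with $x_0\in S$ and with *weight*

$$d(x,x_0)+d(x_0,x_1)+\dots+d(x_{k-1},x_k)=l.$$

Put $\partial=\sum_{i=0}^{k-1}(-1)^i\partial_i$. Here $\partial_i$ is as before for $i\geq1$, and

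$$
\partial_0(x_0,\dots,x_k)=\begin{cases}(x_1,\dots,x_k)&\text{if }x_1\in S\cap B(x,x_0),\\0&\text{otherwise.}\end{cases}
$$

For $S=V$, each $\partial_i$ deletes $x_i$ exactly when this preserves the weight. Deletion never increases the weight, so two deletions give the same result in either order. Hence $\partial^2=0$ on $K(x,V)$.

If $S$ is $x$-closed, then $K(x,S)$ is a subcomplex of $K(x,V)$. If $V\setminus S$ is $x$-closed, then $K(x,S)$ is the quotient complex $K(x,V)/K(x,V\setminus S)$. We use only these two cases, and write $H(x,S)$ for the bigraded homology. For $S=\{x\}$, the weight is the length and $\partial_0=0$. Thus

$$\mathrm{MH}(G)=\bigoplus_{x\in V}H(x,\{x\}). \tag{2}$$

For a bigraded group $M$, let $t^aq^bM$ denote the group with $M_{k-a,l-b}$ in bidegree $(k,l)$. A summand $\mathbb Z$ sits in bidegree $(0,0)$.

**Lemma 1.**

**(a) Change of root.** $H(x,B(x,y))\cong q^{d(x,y)}H(y,B(x,y))$.

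**(b) Complement.** *If $x\in S$ and $V\setminus S$ is $x$-closed, then* $H(x,S)\cong\mathbb Z\oplus tH(x,V\setminus S)$.

**(c) Union.** *If $U$ and $W$ are $x$-closed, there is a long exact sequence*

$$
\cdots\to H_{k,l}(x,U\cap W)\to H_{k,l}(x,U)\oplus H_{k,l}(x,W)\to H_{k,l}(x,U\cup W)\to H_{k-1,l}(x,U\cap W)\to\cdots.
$$

*In particular, $H(x,U\cup W)\cong H(x,U)\oplus H(x,W)$ if $U$ and $W$ are disjoint.*

*Proof.* (a) The two complexes have the same basis and, by (1), the same differential. The weights differ by $d(x,y)$.

(b) In weight $0$, the complex $K(x,S)$ is spanned by $(x)$, and $K(x,V\setminus S)$ is zero. By the long exact sequence of the quotient, it remains to show that $K(x,V)$ is acyclic in positive weight.

For $\sigma=(x_0,\dots,x_k)$ of positive weight, put $h\sigma=(x,x_0,\dots,x_k)$ if $x_0\ne x$, and $h\sigma=0$ otherwise. This map preserves weight.

- If $x_0\ne x$, then $\partial_0h\sigma=\sigma$ and $\partial_{i+1}h\sigma=h\partial_i\sigma$ for $0\le i<k$. So $\partial h\sigma=\sigma-h\partial\sigma$.
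- If $x_0=x$, then $k\ge1$ and $h\partial_0\sigma=\sigma$. All other nonzero faces begin with $x$, so $h\partial\sigma=\sigma$.

In both cases $(\partial h+h\partial)\sigma=\sigma$.

(c) The subcomplexes $K(x,U)$ and $K(x,W)$ have sum $K(x,U\cup W)$ and intersection $K(x,U\cap W)$. Take their Mayer–Vietoris sequence. ∎

## 3. Cycles: proof of Theorem A

Let $V=\mathbb Z/n$ and $I=B(-1,0)=\{0,\dots,m-1\}$. Put

$$P=H(0,\{0\}),\qquad A=H(0,I).$$

By (2) and symmetry, $\mathrm{MH}(C_n)\cong P^{\oplus n}$. Seen from $0$, the shadows of $1$, $-1$ and $m$ are

$$B^+=\{1,\dots,m\},\qquad B^-=\{-1,\dots,-m\},\qquad \{m\}.$$

By Lemma 1(a) and symmetry,

$$H(0,B^\pm)\cong qA,\qquad H(0,\{m\})\cong q^mP.$$

The complements of $\{0\}$ and $I$ are unions of these shadows:

| | $V\setminus\{0\}$ | $V\setminus I$ |
|---|---|---|
| $n=2m+1$ | $B^+\sqcup B^-$ | $B^-\sqcup\{m\}$ |
| $n=2m$ | $B^+\cup B^-$, with $B^+\cap B^-=\{m\}$ | $B^-$ |

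Write $p=\sum\operatorname{rank}P_{k,l}\,t^kq^l$ and $a=\sum\operatorname{rank}A_{k,l}\,t^kq^l$.

**Odd $n$.** Lemma 1(b) and (c) turn the first row into

$$P\cong\mathbb Z\oplus(tqA)^{\oplus2},\qquad A\cong\mathbb Z\oplus tqA\oplus tq^mP.$$

By induction on weight, $P$ and $A$ are free. Also $p=1+2tqa$ and $(1-tq)a=1+tq^mp$. Eliminating $a$ gives

$$(1-tq-2t^2q^{m+1})\,p=1+tq.$$

**Even $n$.** Lemma 1(b) gives $A\cong\mathbb Z\oplus tqA$. So $A$ is $\mathbb Z$ in each bidegree $(j,j)$ with $j\geq0$, and is zero elsewhere.

The maps $H_{k,l}(0,\{m\})\to H_{k,l}(0,B^\pm)$ vanish: the source is zero unless $l-k\ge m\ge2$, and the target is zero unless $l-k=1$. Lemma 1(c) and (b) therefore give a short exact sequence

$$0\to\mathbb Z\oplus(tqA)^{\oplus2}\to P\to t^2q^mP\to0.$$

By induction on weight, $P$ is free. Taking ranks,

$$(1-t^2q^m)\,p=1+\frac{2tq}{1-tq}=\frac{1+tq}{1-tq}.$$

This proves Theorem A. ∎

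**Gu's recurrences.** In both cases $T(0,0)=n$ and $T(1,1)=2n$. For odd $n$, comparing coefficients gives

$$T(k,l)=T(k-1,l-1)+2T(k-2,l-m-1)$$

in all other bidegrees.

For even $n\ge6$, the bidegrees $(2i+j,mi+j)$ with $i,j\ge0$ are distinct. The rank there is $n$ if $j=0$ and $2n$ if $j\geq1$, and all other ranks are zero. Hence, away from $(0,0)$ and $(1,1)$,

$$T(k,l)=\max\{T(k-1,l-1),\,T(k-2,l-m)\}.$$

These are the statements in [Gu].

## 4. Diagonal graphs: proof of Theorem B

Call $S$ *basic at $y$* if $S=\{y\}$ or $S=B(x,y)$ for some $x\ne y$. By (2), it suffices to prove that

$$H_{k,l}(y,S)=0\quad\text{for all }k<l,\text{ all }y,\text{ and all }S\text{ basic at }y.$$

We use induction on $l$. The claim is trivial for $l\le0$. Fix $l\ge1$ and a vertex $y$. Call a $y$-closed set $U$ *$r$-thin* if $H_{k,l}(y,U)=0$ for all $k<l-r$. The empty set is $r$-thin for every $r$, and we have two rules.

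- **(i)** For $w\ne y$, the shadow $B(y,w)$ is $d(y,w)$-thin. This follows from Lemma 1(a) and the induction hypothesis at $w$.
- **(ii)** If $U$ and $W$ are $r$-thin and $U\cap W$ is $(r+1)$-thin, then $U\cup W$ is $r$-thin. This follows from Lemma 1(c).

By Lemma 1(b), we need only show that *the complement of each basic set at $y$ is $1$-thin.*

**Trees.** The shadows $B(y,w)$ of the neighbours $w$ of $y$ are the components of $G-y$. Their disjoint union is $V\setminus\{y\}$, and $V\setminus B(x,y)$ is the component containing $x$. Both sets are $1$-thin by (i) and (ii).

**Pawful graphs.** The shadow of a vertex at distance $2$ is that vertex alone. So every set of vertices at distance $2$ from $y$ is $2$-thin. Shadows of distinct neighbours of $y$ meet only in such vertices. By (ii), every union of shadows of neighbours of $y$ is therefore $1$-thin. One such union is $V\setminus\{y\}$.

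The remaining basic sets are $B(x,y)$ with $d(x,y)=1$. For these we claim that

$$V\setminus B(x,y)=\bigcup_{d(y,w)=1,\ d(x,w)\le1}B(y,w).$$

The left side is $y$-closed, and the neighbours of $y$ in it are exactly the indicated vertices $w$. It remains to see that each $z$ with $d(y,z)=2$ is adjacent to such a $w$. If $d(x,z)=1$, take $w=x$. If $d(x,z)=2$, take a common neighbour of $x,y,z$. This proves the claim, so $V\setminus B(x,y)$ is $1$-thin.

**The icosahedron.** Take indices modulo $5$. Let $a_1,\dots,a_5$ be the neighbours of $y$ in cyclic order. Let $b_i$ be the vertex at distance $2$ from $y$ adjacent to $a_i$ and $a_{i+1}$, and let $y^*$ be the antipode of $y$. Seen from $y$, the shadows of $a_i$, $b_i$ and $y^*$ are

$$D_i=\{a_i,b_{i-1},b_i,y^*\},\qquad E_i=\{b_i,y^*\},\qquad\{y^*\}. \tag{3}$$

By (i), they are $1$-thin, $2$-thin and $3$-thin respectively. Put $U_j=D_1\cup\dots\cup D_j$. Then

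$$U_j\cap D_{j+1}=E_j\quad(j=1,2,3),\qquad U_4\cap D_5=E_4\cup E_5,\qquad E_4\cap E_5=\{y^*\}.$$

By (ii), $E_4\cup E_5$ is $2$-thin and all of $U_1,\dots,U_5$ are $1$-thin.

The list (3) describes the shadows seen from any vertex. So a basic set at $y$ is the point $y$, an edge at $y$, or the union of the two geodesics from $y$ to a vertex at distance $2$. After rotating the labels, it is

$$\{y\},\qquad\{y,a_5\}\qquad\text{or}\qquad\{y,a_4,a_5,b_4\}.$$

The complements are $U_5$, $U_4$ and $U_3$. This proves Theorem B. ∎

## 5. A by-product: generalized polygons

The argument for even cycles extends to the incidence graphs of regular generalized polygons, such as the Heawood and Tutte–Coxeter graphs. For degree at least $3$, these are neither geodetic graphs nor tope graphs, so they lie outside the classes computed in [AW] and [K].

**Proposition 2.** *Let $G$ be an $r$-regular bipartite graph of diameter $m\ge2$ and girth $2m$. Then $\mathrm{MH}(G)$ is free abelian, and*

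$$\sum_{k,l}\operatorname{rank}\mathrm{MH}_{k,l}(G)\,t^kq^l=\frac{|V|\,\bigl(1+(r-1)tq\bigr)}{(1-tq)\bigl(1-(r-1)^mt^2q^m\bigr)}.$$

*Proof.* For adjacent $x,y$, bipartiteness gives $V\setminus B(x,y)=B(y,x)$. By Lemma 1(a) and (b),

$$H(y,B(x,y))\cong\mathbb Z\oplus tq\,H(x,B(y,x)).$$

By induction on weight, each $H(y,B(x,y))$ is isomorphic to $A=\bigoplus_{j\ge0}(tq)^j\mathbb Z$.

Let $O_x$ be the set of vertices at distance $m$ from $x$, and put $P_x=H(x,\{x\})$. By Lemma 1(a) and (c), $H(x,O_x)\cong q^m\bigoplus_{z\in O_x}P_z$.

Since $G$ is bipartite of diameter $m$, the shadow $B(x,y)$ of each neighbour $y$ contains $O_x$. By the girth condition, geodesics of length less than $m$ are unique, so any two of these $r$ shadows meet exactly in $O_x$. The girth condition also shows that the non-backtracking walks of length $m$ starting with a fixed edge $xy$ are geodesics with distinct ends. Hence $|O_x|=(r-1)^{m-1}$.

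As in Section 3, the map $H(x,O_x)\to H(x,B(x,y))\cong qA$ is zero for degree reasons. The map to the homology of any nonempty union of these shadows factors through such a map, so it is zero too. Adding the shadows one at a time therefore gives $r-1$ short exact sequences from Lemma 1(c).

The union of all $r$ shadows is $V\setminus\{x\}$. By Lemma 1(b) and induction on weight, every $P_x$ is free, and the rank series satisfy

$$p_x=1+\frac{r\,tq}{1-tq}+(r-1)\,t^2q^m\sum_{z\in O_x}p_z.$$

Sum over $x$ and use (2), noting that each $z$ lies in $(r-1)^{m-1}$ of the sets $O_x$. ∎
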